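# Doubly linear graphs have at most 6n − 19 edges, and K₁₄ has geometric thickness four

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

The *geometric thickness* of a graph is the least $k$ such that some straight-line drawing of it splits into $k$ crossing-free layers. Graphs of geometric thickness at most two are called *doubly linear*. Let $\mathrm{ex}_k(n)$ be the maximum number of edges of an $n$-vertex graph of geometric thickness at most $k$.

**Previous results.** To my knowledge, the best known bounds are the following.

- Hutchinson, Shermer and Vince [5] proved $6n-20\le \mathrm{ex}_2(n)\le 6n-18$ for $n\ge 8$. Durocher, Gethner and Mondal [3] raised the lower bound to $6n-19$ for all $n\ge 9$. Whether $6n-18$ can be attained remained open.
- Dillencourt, Eppstein and Hirschberg [1] proved that $K_n$ has geometric thickness at most $\lceil n/4\rceil$. They found the exact value for $n\le 12$ and $n=15,16$, and asked for the values for $K_{13}$ and $K_{14}$.
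- Dujmović and Wood [2, Theorem 20] proved $k(3n-4k-3)\le \mathrm{ex}_k(n)\le k(3n-k-5)$ for $n\ge\max(2k,3)$, the lower bound when $2k$ divides $n$.

**New results.** The first theorem settles the extremal problem for two layers.

**Theorem 1.** $\mathrm{ex}_2(n)\le 6n-19$ for $n\ge5$. Hence, by [3], $\mathrm{ex}_2(n)=6n-19$ for all $n\ge 9$.

Since $K_8$ is doubly linear, this determines $\mathrm{ex}_2(n)$ for every $n$.

**Theorem 2.** $\mathrm{ex}_3(n)\le 9n-36$ for $n\ge 7$. In particular $K_{14}$, which has $91>90$ edges, has geometric thickness exactly $4$.

**Theorem 3.** For every $k$ and all sufficiently large $n$,
$$\mathrm{ex}_k(n)\ \ge\ k(3n-6)-7\binom k2\ =\ k\left(3n-\tfrac72k-\tfrac52\right).$$

Theorem 3 improves the term $-4k^2$ of [2] to $-\frac72k^2$, and it is exact for $k=1,2$. For $k=3$ and large $n$, the range $[9n-45,\,9n-24]$ of [2] shrinks to $[9n-39,\,9n-36]$. I do not determine the geometric thickness of $K_{13}$, nor $\mathrm{ex}_k(n)$ for $k\ge3$.

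**Method.** The starting point is the approach of García et al. [4] to maximal biplane graphs. They complete both layers to triangulations, colour the edges red, blue and purple (common), and study how red and blue interlock inside the faces of the purple graph. They use this to characterize maximality by flips. Here I apply to the same overlay a count of sign changes, as in Cauchy's proof of the rigidity of convex polyhedra. The count forces additional purple edges.

## 2. Common edges of two triangulations

After a small perturbation, the vertex set $S$ of a drawing has no three collinear points, and every layer extends to a triangulation of $S$. Let $n=|S|$, and let $h$ be the number of convex hull vertices. The other points of $S$ are *interior*. Every triangulation has $3n-3-h$ edges, including the $h$ hull edges.

Consecutive edges of a triangulation at an interior point form an angle smaller than $\pi$. This gives a standard fact (compare [1, §4]).

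**(F)** If $u$ is interior, then every open half-plane bounded by a line through $u$ contains a neighbour of $u$ in every triangulation.

For a hull vertex $a$, let $\Delta_a$ be the triangle spanned by $a$ and its two hull neighbours. A special case of (F) is:

**(F′)** If $\Delta_a$ contains interior points, then one that is farthest from the side opposite $a$ is joined to $a$ in every triangulation.

Now let $R\ne B$ be triangulations of $S$. Let $P$ be the plane graph formed by their common edges and the endpoints of these edges. A *sector* is an angle inside $\operatorname{conv}S$ between consecutive edges of $P$ at a vertex. It is *mixed* if it is smaller than $\pi$ and both $R$ and $B$ have an edge at that vertex strictly inside it. Define:

- $s$, the number of non-hull edges of $P$;
- $q$, the number of incidences between these edges and hull vertices;
- $\mu$, the number of mixed sectors;
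- $\kappa$, the number of components of $P$ other than the one containing the hull.

**Lemma 4.** $\;q+\mu+4\le h+s+\kappa.$

*Proof.* Give an edge $e$ the label $\lambda(e)=1$ if it lies only in $R$ (red), $-1$ if it lies only in $B$ (blue), and $0$ if it is common. The edges of $R\cup B$ cut $\operatorname{conv}S$ into cells. Each cell is an intersection of two triangles, so it is a convex polygon. Give a cell corner between edges $e$ and $f$ the weight $|\lambda(e)-\lambda(f)|/2$.

*Upper bound on the weight.* A cell with $j$ corners has total weight at most $2(j-2)$. For $j\ge4$ this holds because each corner has weight at most $1$. For $j=3$ the total weight is the largest label minus the smallest, which is at most $2$. Let $\tau$ be the number of triangular faces common to $R$ and $B$. Each of these has weight $0$, which is $2$ below the bound.

Suppose there are $X$ crossings. Summing the angles of all cells gives
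$$\sum_{\text{cells}}(j-2)\pi=2\pi X+2\pi(n-h)+(h-2)\pi .$$
Every crossing involves exactly one red and one blue edge, so it carries weight $4$. Writing $w(v)$ for the total weight at $v\in S$, we obtain
$$\sum_{v\in S}w(v)\le 4(n-h)+2h-4-2\tau. \tag{1}$$

*Lower bound on the weight.* A sector with no edge inside is a corner of a common triangular face. Any other sector has weight at least $1$, and at least $2$ if it contains both colours. Let $\tau(v)$, $\mu(v)$ and $q(v)$ count the common faces, mixed sectors and common non-hull edges at $v$.

A hull vertex has $q(v)+1$ sectors, so
$$w(v)\ge q(v)+1-\tau(v)+\mu(v).$$

At an interior point outside $P$, the red edges are not all consecutive. Otherwise all blue edges would lie in a single angle of $R$, contradicting (F). So the colour changes at least four times, and $w(v)\ge4$.

At an interior point of $P$ we claim that
$$w(v)\ge 3-\tau(v)+\mu(v).$$

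- If $\deg_P v\ge3$, this follows by summing over the sectors.
- If $\deg_Pv=2$, one sector exceeds $\pi$. It contains both colours by (F), so it has weight at least $2$. The other sector has weight at least $1-\tau(v)+\mu(v)$.
- If $\deg_Pv=1$, then $\tau(v)=\mu(v)=0$. Go around $v$, starting and ending at the common edge $e$. Both colours occur, and $w(v)$ is one more than the number of changes between red and blue. If there were only one change, then $e$ and all blue edges would lie in one closed angle of $R$, contradicting (F) for $B$. So $w(v)\ge3$.

Let $\nu$ be the number of interior points in $P$. Summing over $S$ gives
$$\sum_{v\in S} w(v)\ge q+h+4(n-h)-\nu-3\tau+\mu .$$
Together with (1), this yields $q+\mu+4\le h+\nu+\tau$.

By Euler's formula, $P$ has $s-\nu+\kappa+1$ bounded faces. Since $R\neq B$, at least one of them is not a common triangular face. Hence $\nu+\tau\le s+\kappa$. ∎

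## 3. Proof of Theorem 1

Extend the layers to triangulations $R$ and $B$. If $R=B$, there are at most $3n-6\le 6n-19$ edges. Otherwise the number of edges is at most
$$|R\cup B|=6n-6-3h-s .$$

If $h\ge5$, we are done. If $h=4$, there is an interior point, so $s\ge1$ by (F′), which suffices.

If $h=3$, then (F′) gives three common non-hull edges, one at each hull vertex. If there were no others, we would have $s=q=3$ and $\kappa=0$, and Lemma 4 would give $7\le6$. So $s\ge4$ and $|R\cup B|\le 6n-19$. ∎

## 4. Proof of Theorem 2

Extend the layers to triangulations $T_1,T_2,T_3$. By Theorem 1 we may assume that they are distinct.

A non-hull edge is *double* or *triple* if it lies in exactly two or three of them. In both cases it is *multiple*, with *excess* $1$ or $2$ respectively. Let $x$ be the total excess and $t$ the number of triple edges. The union has $9n-9-5h-x$ edges. Suppose for a contradiction that this is at least $9n-35$, that is,
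$$x\le 26-5h .$$
In particular $h\le5$.

### 4.1 Summing Lemma 4

A *spoke* is a triple edge from a hull vertex to an interior point. Let $\sigma$ be the number of spokes. They cut the angles of the hull into *wedges*.

A wedge is *closed* if at least two of the triangulations have no edge at its apex strictly inside it. In that case its *third side*, the segment joining the far ends of its two sides, lies in both of these triangulations. All other wedges are *open*. Let $\omega$ be the number of open wedges.

Sum Lemma 4 over the three pairs of triangulations. Each spoke contributes $3$ to $\sum q$. For each open wedge, both triangulations of some pair have an edge inside it. Either they have a common edge inside it, or the wedge is a mixed sector for that pair. Thus
$$\textstyle\sum (q+\mu)\ge 3\sigma+\omega. \tag{2}$$
Also $\sum s=x+t$. Writing $K=\sum\kappa$ and using $x\le26-5h$, we get
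$$3\sigma+\omega\le 14-2h+t+K. \tag{3}$$

Call a multiple edge *loose* if it meets neither a hull vertex nor a spoke. The components counted by $\kappa$ consist of loose edges, so
$$K\le \#\{\text{loose double edges}\}+3\,\#\{\text{loose triple edges}\}. \tag{4}$$

### 4.2 The case h = 5

Here $x\le1$, so there are no spokes. By (F′), no triangle $\Delta_v$ contains an interior point.

Let $a,b,c,d,e$ be the hull vertices in order. All interior points lie on the same side of $ec$ as $a$ and $b$. Apply (F) to an interior point farthest from $ec$. Every triangulation joins it to $a$ or $b$, so a multiple edge joins it to $a$ or $b$. The same argument for the hull edge $cd$ gives a second multiple edge, contradicting $x\le1$.

### 4.3 The case h = 4

Here $x\le6$, and there are at least three interior points. Name the hull vertices $a,b,c,d$ in order, so that $\Delta_a$ contains at least two interior points and $\Delta_b$ at least one.

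Let $a'$ and $u$ be the farthest and second farthest interior points of $\Delta_a$ from $bd$, breaking ties arbitrarily. Then $aa'$ is a spoke, and by (F) some $g\in\{ua,ua'\}$ is multiple. There is also a spoke $bb'$. These edges have total excess at least $5$, so there is no spoke at $c$ or $d$.

Hence all interior points lie in $\Delta_a\cap\Delta_b$. By (F), one that is farthest from $ab$ is joined to $c$ or $d$ by a multiple edge $f$. So the multiple edges are exactly $aa'$, $bb'$, $g$ and $f$, and the last two are double.

Thus $\sigma=t=2$ and $K=0$, and (3) gives $\omega\le2$. But four of the wedges have third sides $ac$, $bd$, $a'd$ and $b'c$, and at most one of these segments is multiple. So $\omega\ge3$, a contradiction.

### 4.4 The case h = 3

Here $x\le11$, and (3) reads
$$3\sigma+\omega\le 8+t+K. \tag{5}$$
Each of the hull vertices $a,b,c$ has a spoke, so $3\le\sigma\le5$.

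Suppose that $b$ has only one spoke $bb'$. By (F), every vertex of $\operatorname{conv}(S\setminus\{b\})$ other than $a,c$ is the end of a spoke at $b$. So this convex hull is the triangle $ab'c$.

Let $H_b\ne\emptyset$ be the set of vertices of $\operatorname{conv}(S\setminus\{b,b'\})$ other than $a,c$. For $u\in H_b$, every triangulation contains $ub$ or $ub'$, by (F). Choose a multiple edge $e(b,u)\in\{ub,ub'\}$. It is neither a spoke nor loose. We use the same notation at $a$ and $c$ when they have only one spoke.

If $b$ and $c$ each have only one spoke, then
$$b'\ne c'\qquad\text{and}\qquad H_b\ne\{c'\}. \tag{6}$$
Indeed, if either statement failed, every point other than $a,b,c,b',c'$ would lie in both triangles $ac'c$ and $abc'$. These have disjoint interiors.

**Five spokes.** Then $t=5$ and $K\le1$, contradicting (5).

**Four spokes.** Say $b$ and $c$ have one spoke each. By (6), choose $u\in H_b\setminus\{c'\}$ and $v\in H_c\setminus\{b'\}$. The edges $e(b,u)$ and $e(c,v)$ are distinct. Together with the spokes they have excess at least $10$, so $t+K\le5$.

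Consider the two wedges adjacent to $bc$. Their third sides are $b'c$ and $c'b$. They are not both closed, since otherwise some triangulation would have both $bcb'$ and $bcc'$ as faces. So $\omega\ge1$, and (5) forces $t+K=5$ and $\omega=1$.

The eleventh unit of excess is therefore spent on a loose double edge, or on making $e(b,u)$ or $e(c,v)$ triple. In both cases neither $b'c$ nor $c'b$ is multiple. So $\omega\ge2$, a contradiction.

**Three spokes.** By (6), the ends $a',b',c'$ are distinct. Call the points other than $a,b,c,a',b',c'$ *new*. There is at least one new point.

At least two of $H_a,H_b,H_c$ contain a new point. To see this, suppose that $H_a$ and $H_b$ do not. Then every new point lies in both $\operatorname{conv}\{b,b',c,c'\}$ and $\operatorname{conv}\{a,a',c,c'\}$. But $c'$ lies in both triangles $ab'c$ and $a'bc$, so the line $cc'$ separates $b,b'$ from $a,a'$. A new point would then lie on this line, contrary to general position.

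So we may assume that $u\in H_b$ and $v\in H_c$ are new.

The third sides of the six wedges are $ab',ac',ba',bc',ca',cb'$. None of them is triple, since it would be a fourth spoke. Let $\beta$ be the number that are double. Then $\omega\ge6-\beta$, and (5) gives
$$\beta+(t-3)+K\ge4. \tag{7}$$

The multiple edges other than spokes have total excess at most $5$. Bound $K$ by (4), and consider the contribution of each such edge to the left side of (7). Unless the edge is a loose triple edge, it contributes at most its excess. The distinct edges $e(b,u)$ and $e(c,v)$ each contribute one less than their excess. Without a loose triple edge the total would be at most $3$. So a loose triple edge exists.

If $H_a$ had no new point, then $H_a=\{b',c'\}$ by (6). The edges $e(a,b')$ and $e(a,c')$ would raise the non-spoke excess to at least $6$. So $H_a$ contains a new point $z$.

The non-spoke multiple edges are now exactly the loose triple edge and the three double edges $e(a,z)$, $e(b,u)$, $e(c,v)$. Thus $\omega=6$, $t=4$ and $K\le3$. Equality must hold in (5), and hence in (2).

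Say $e=e(a,z)$ lies in $T_1$ and $T_2$. The other edge of $\{za,za'\}$ lies in $T_3$ and is not multiple, so it lies in neither $T_1$ nor $T_2$. Hence the convex angle between $e$ and $aa'$ contains edges of both $T_1$ and $T_2$, and it is a mixed sector for this pair.

- If $e=za'$, this sector is at an interior point and was not counted on the right of (2).
- If $e=za$, the wedge containing $e$ contributes both an incidence and a mixed sector, but was counted only once.

In both cases (2) is strict, a contradiction. ∎

## 5. Proof of Theorem 3

Put $t_\ell=\ell-(k+1)/2$ for $\ell=1,\dots,k$. The drawing depends on a parameter $\varepsilon\to0$. It consists of eight small clusters: three *arms* of $k$ points each, and five *lenses*. A lens adapts the inner ring of [1], where each layer is a monotone path joined to two distant points.

### 5.1 Lenses

**Lemma 5.** For all sufficiently large $m$ there is an $m$-point set $Z$ with the following properties.

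1. Each function $f_\ell(x,y)=y-t_\ell x$ is injective on $Z$.
2. The $k$ Hamiltonian paths obtained by sorting $Z$ by $f_1,\dots,f_k$ are edge-disjoint.
3. Path $\ell$ starts at a point with abscissa $t_\ell$ and ends at a point with abscissa $-t_\ell$.

*Proof.* Start with the $2k$ points $\pm(t_\ell,\ t_\ell^2/2-L)$, where $L$ is large, and perturb their ordinates generically. Properties 1 and 3 hold.

For each pair of these points, add a generic point near its midpoint, lying between the two in all $k$ orders. Then replace each added point by a tiny, generically rotated regular polygon. Each polygon forms a consecutive block in every order, and no two original points are consecutive.

Sort a regular $M$-gon by a linear function with gradient $g$. The chord between two consecutive vertices has its normal within angle $\pi/M$ of $\pm g$. Seen from the centre, the first and last vertices lie within angle $\pi/M$ of $-g$ and $g$.

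So for all large $M$, different paths use different chords of the polygon, and the $2k$ first and last vertices are distinct. Every path edge is either such a chord, or leaves a polygon at its first or last vertex. This proves property 2. The polygons can have any sufficiently large sizes, so every large $m$ occurs. ∎

Say that points $U_1,\dots,U_k$ near $U$ have *velocity* $u$ if $U_\ell=U+\varepsilon t_\ell u+o(\varepsilon)$.

Let $O$ be an interior point of a segment $UV$. Choose coordinates with $O=(0,0)$, $U=(-\alpha,0)$ and $V=(\alpha',0)$. Families $U_\ell,V_\ell$ are *balanced at $O$* if their velocities have ordinates $-\gamma\alpha$ and $\gamma\alpha'$ for some $\gamma\neq0$. Given such families and any $\rho>0$, place a copy of $Z$ near $O$ by the affine map
$$(x,y)\mapsto(\rho\varepsilon x,\ \rho\gamma\varepsilon^2y+\varepsilon^{3/2}).$$
In layer $\ell$, draw path $\ell$ and join all its vertices to the two *poles* $U_\ell$ and $V_\ell$. This is a *lens*. It has $3m-1$ edges in each layer.

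Under the inverse map, $U_\ell$ and $V_\ell$ tend to infinity in the directions $\mp(1,t_\ell)$, along which $f_\ell$ is constant. So for small $\varepsilon$ both poles see the points in path order, and each layer of the lens is crossing-free.

Call the ends of path $\ell$ the *tips* in layer $\ell$. The inverse map sends any direction transversal to $UV$ to an asymptotically vertical direction. So one tip faces each side of the line $UV$: edges leaving that tip transversally towards that side cross no edge of the lens in layer $\ell$.

Which end of the path faces which side depends only on the sign of $\gamma$. The tips facing a given side are distinct for distinct $\ell$ and have velocity $\pm(\rho,0)$. Changing the sign of $\gamma$ reverses this velocity.

### 5.2 The construction

Let $ABC$ be an equilateral triangle centred at the origin $G$. Let $D,E,F$ be the midpoints of $BC,CA,AB$. Choose $N$ in the interior of $EF$, off the line $AG$. Choose $Q$ on $ND$, in the interior of the triangle $GBC$. The *template* is the plane graph consisting of the six half-sides of $ABC$ and
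$$NE,\ NF,\ NQ,\ QD,\qquad NA,\ NB,\ NC,\ QB,\ QC .$$
Each of the lines $BG$ and $CG$ separates $N$ from $Q$.

**Arms.** For $V\in\{A,B,C\}$, let $V'$ be its cyclic successor. Let $n_V$ be the unit normal to $GV$ pointing to the side containing $V'$. The arm at $V$ consists of the points
$$V_r=(1-\varepsilon t_r)V+\varepsilon^2t_r^2\,n_V,\qquad r=1,\dots,k.$$
It is a convex chain running towards $G$. Its chords lie on the side of the chain facing $V'$.

**Sides.** For each side $VV'$, fix one of the two rules $i=\ell$ or $i=k+1-\ell$, and put $j=k+1-i$. In layer $\ell$, draw
$$V_iV_r\quad(r<i),\qquad V_iV'_r\quad(r\le j).$$

Since $t_j=-t_i$, the families $V_i$ and $V'_j$ are balanced at the midpoint of $VV'$. Put a lens there with these poles, with its $y$-axis pointing into the triangle. Near the lens, the segment $V_iV'_j$ has ordinate $O(\varepsilon^2)$. So the lens lies strictly on the inner side of this segment.

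By choosing the rule and $\rho$, we can give the inner tips of this lens any nonzero velocity parallel to $VV'$.

**Inner lenses.** Choose the velocities of the inner tips at $E$ and $F$ so that they are balanced at $N$. Put a lens at $N$ with these tips as poles.

Its tips facing $D$ have a nonzero velocity parallel to $EF$, hence transversal to $ND$. Choose the velocity of the inner tips at $D$ so that these two families are balanced at $Q$. Put a lens at $Q$ with them as poles.

**Five stars.** Let $WV$ be one of $NA,NB,NC,QB,QC$, with $W\in\{N,Q\}$. Of the two sides of $ABC$ at $V$, take the one on the same side of the line $GV$ as $W$. Let $V_p$ be its pole at $V$ in layer $\ell$. In that layer, join the tip at $W$ facing $V$ to all $V_r$ with $r\ge p$.

### 5.3 Verification

**Each layer is crossing-free for small $\varepsilon$.** Every edge lies within a cluster, or follows a template edge or a whole side of $ABC$.

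Edges following the same interior template edge share an endpoint. Along a side $VV'$, the edges $V_iV'_r$ share an endpoint and lie weakly on the outer side of the line $V_iV'_j$. The lens and the edges from its inner tip lie on the inner side.

Any other crossing would have to occur within $O(\varepsilon)$ of a template vertex. At a lens, §5.1 excludes this, because all additional edges leave from a tip towards the side that it faces.

At an arm, magnify by $1/\varepsilon$. In the limit, the arm points lie in order on the axis $GV$, and the edges to other clusters become rays. Fix one side of the axis, with pole $V_p$.

- Rays following the side of $ABC$ start at points $V_r$ with $r\le p$. They make an angle of $30^\circ$ with the inward axis.
- Rays of the star on this side, of which there is at most one, start at points $V_r$ with $r\ge p$. They make a smaller positive angle with the inward axis.

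So these two families do not cross.

Finally, the chords $V_iV_r$ with $r<i$ lie on the side of the chain facing $V'$. All other edges leaving on that side start at $V_i$ or later and move inwards. So they miss these chords.

**The layers are edge-disjoint.** Within a lens, this is Lemma 5. Within an arm, the larger index of an edge determines its layer. Between two given clusters, the edges of each layer form a star. Its centre lies in a fixed one of the two clusters and is different in different layers.

**Counting.** For large $n$, choose the five lens sizes to sum to $n-3k$. Over all layers:

- the lenses contribute $k\bigl(3(n-3k)-5\bigr)$ edges;
- the arms contribute $3\binom k2$ edges;
- each of the three families $V_iV'_r$ and each of the five stars contributes $\binom{k+1}2$ edges.

The total is
$$k(3n-9k-5)+3\binom k2+8\binom{k+1}2=k(3n-6)-7\binom k2 . \qquad ∎$$

It remains open whether Theorem 3 is tight for every $k$.
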